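# The order of growth of the generalized Erdős–Ginzburg–Ziv constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathsf s_{kn}(\mathbb Z_n^r)$ be the least $N$ such that every sequence of $N$ elements of $\mathbb Z_n^r$ has a zero-sum subsequence of length exactly $kn$. We prove that
$$\mathsf s_{kn}(\mathbb Z_n^r)=kn\cdot e^{\Theta(r/k)},$$
with absolute implied constants, for all $k,r\ge1$ and every prime power $n$. For each $r$, the same holds for all but finitely many integers $n$. This shows that the exponential lower bound of Bitz, Griffith and He has the correct order in the exponent. The proof applies the interpolation and degree-splitting argument of Croot–Lev–Pach and Dvir–Moran to a restricted sumset of the sequence.

## 1. Introduction

Erdős, Ginzburg and Ziv [EGZ] proved that $\mathsf s_n(\mathbb Z_n)=2n-1$. In higher rank, $\mathsf s_{kn}(\mathbb Z_n^r)$ is exponential in $r$ when $k=1$ and is expected to be linear when $k\ge r$. We determine how it passes from one behaviour to the other.

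### Previous results

**The case $k=1$.** Alon and Dubiner [AD] proved $\mathsf s_n(\mathbb Z_n^r)\le (Cr\log r)^rn$. Zakharov [Z] proved the bound $4^rn$ when all prime factors of $n$ are large in terms of $r$. Sauermann and Zakharov [SZ] proved the bound $D_{\varepsilon,n}(C_\varepsilon n^\varepsilon)^r$.

The recent preprint of Han and Zhang [HZ] combines an affine partition lemma with the group ring method. That approach gives $\mathsf s_n(\mathbb Z_n^r)=O(4^rn)$ for all $n$. We regard this bound as known, and include a proof only to keep the paper self-contained.

**The case $k\ge r$.** Taking $kn-1$ zeros and $n-1$ copies of each basis vector shows, for every $k$, that
$$\mathsf s_{kn}(\mathbb Z_n^r)\ge kn+r(n-1).\tag{1}$$
Equality is conjectured for $k\ge r$ and large $n$; see Kubertin [K] and Gao–Thangadurai [GT]. If $n$ is a power of a prime $p$ that is large in terms of $r$, He [He] proved the upper bound $kn+O(rn)$ for $k\ge r$, and equality in (1) for $k\ge p+r$. Rank three is studied in [ZZ]. With no restriction on the length, Wang [Wg] recently showed that $O(rn)$ terms always contain a nonempty zero-sum subsequence.

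**The case $1<k<r$.** Bitz, Griffith and He [BGH] proved
$$\mathsf s_{kn}(\mathbb Z_n^r)>\frac{kn}{4}\Big(1+\frac1{ek+1}+o(1)\Big)^r\qquad(n\to\infty).$$
See [G, B] for further lower bounds. For $n=2$, Sidorenko [S] proved $\mathsf s_{2k}(\mathbb Z_2^r)=O_k(2^{r/k})$. To my knowledge, the best upper bound with a base independent of $n$ was the one inherited from $k=1$. Its base is $4$ for every $k$.

### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $k,r\ge1$, and let $n\ge2$ either be a prime power or have a prime-power divisor that is at least $4^r$. Then
$$kn\,e^{r/(400k)}\ \le\ \mathsf s_{kn}(\mathbb Z_n^r)\ \le\ kn\,e^{Cr/k}.$$

The upper bound is the new part. The lower bound uses the construction of [BGH] and holds for every $n\ge2$. For a given $r$, the hypothesis can fail only for divisors of $\operatorname{lcm}(1,\dots,4^r)$. I do not prove the upper bound for these finitely many exceptions.

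For the moduli covered, Theorem 1 has the following consequences.

- For $k\le r$, we have $\mathsf s_{kn}(\mathbb Z_n^r)\le r^{O(1)}n$ if and only if $k=\Omega(r/\log r)$.
- For $k\le r$, we have $\mathsf s_{kn}(\mathbb Z_n^r)=O(rn)$ if and only if $k=\Omega(r)$.
- For $k\ge\varepsilon r$, we have $\mathsf s_{kn}(\mathbb Z_n^r)=kn+\Theta_\varepsilon(rn)$. This extends He's estimate below $k=r$ and to all primes.

We do not optimize $C$. Two complementary results give explicit bounds at the ends of the range. Throughout, $q$ is a power of a prime $p$.

**Theorem 2.** If $p>k$ and $d=\lceil r/(\lfloor k/2\rfloor+1)\rceil$, then
$$\mathsf s_{kq}(\mathbb Z_q^r)\le 2(k+1)q\binom{r+d-1}{r}.$$

For example, $\mathsf s_{2q}(\mathbb Z_q^r)\le 6q\cdot2.6^r$ for odd $q$.

**Theorem 3.** If $k\ge r(r+1)/2$ and $p\ge r(r+5)/2$, then $\mathsf s_{kq}(\mathbb Z_q^r)=kq+r(q-1)$.

### The method

Dvir and Moran [DM] study the degree needed to interpolate the indicator of $0$ on a $p$-fold sumset. Their key step, following [CLP], is that each monomial of $P(x_1+\dots+x_p)$ has low degree in some $x_i$. This is useful once the set has more points than there are low-degree monomials.

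We use the dual form of this idea. A surplus of points gives a linear relation among their low-degree evaluations. Such a relation is a generating polynomial that vanishes to high order at $(1,\dots,1)$, and orders of vanishing add under multiplication.

To reach the exponent $r/k$, we interpolate on the sums of $m$-element subsets, where $m$ is proportional to $k$. There are enough such sums when the sequence has only $m\,e^{O(r/m)}$ terms. This creates two difficulties.

1. The subsets overlap, so a product of relations reuses terms. We confine the overlap to one $m$-set $X$ and give each element of $X$ a marker variable. The markers make the contribution of $X$ vanish modulo $q$.
2. The length of the resulting zero-sum subsequence is not prescribed. A $p$-adic estimate shows that more than half of the lengths $0,q,\dots,kq$ occur, which is enough.

## 2. Exchange polynomials

Let $S=(a_1,\dots,a_N)$ be a sequence in $\mathbb Z_q^r$, with its terms lifted to $\mathbb Z_{\ge0}^r$. For $Y\subseteq[N]$, put $\sigma(Y)=\sum_{i\in Y}a_i$. A zero-sum subsequence of length $hq$ has *height* $h$. Let $H(S)$ be the set of heights that occur in $S$, including $0$.

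**Lemma 4.** Suppose every sequence $S$ of length $N$ satisfies $|H(S)\cap[0,k]|\ge k/2+1$. Then $\mathsf s_{kq}(\mathbb Z_q^r)\le2N$.

*Proof.* Split a sequence of length $2N$ into halves $S_1,S_2$. The sets $H(S_1)$ and $k-H(S_2)$ each contain more than half of $\{0,\dots,k\}$, so they meet. The union of the two corresponding subsequences has height $k$. ∎

Let $R$ be either $\mathbb F_p$ or the ring $\mathbb Z_{(p)}$ of rationals with denominator prime to $p$. Fix $X\subseteq[N]$ with $|X|=m$. We work in the ring
$$R[u_1,\dots,u_r,\ (y_x)_{x\in X}],$$
with ideals $I=(u_1-1,\dots,u_r-1)$ and $J=(y_x-1:x\in X)$. We use multi-index notation, with $|\alpha|$ the sum of the entries of $\alpha$ and $\binom a\alpha=\prod_i\binom{a_i}{\alpha_i}$.

Define an $R$-linear map $\Psi$ from this ring to $R[t]$ by
$$\Psi(u^\alpha y^\beta)=\begin{cases}t^{|\beta|/q}&\text{if $q$ divides every entry of $\alpha$ and of $\beta$,}\\0&\text{otherwise.}\end{cases}$$
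For $f\in R[t]$, let $\operatorname{supp}f$ be the set of exponents with nonzero coefficient.

For $B\subseteq[N]\setminus X$, an *exchange polynomial for $(X,B)$* is a polynomial
$$w=u^{(q-1)\sigma(X)}\sum_{\substack{Y\subseteq X\cup B\\|Y|=m}}\lambda_Y\,u^{\sigma(Y)}\prod_{x\in X\setminus Y}y_x,\qquad\lambda_Y\in R,\quad\lambda_X=1.\tag{2}$$

**Lemma 5.** Let $X,B_1,\dots,B_K$ be pairwise disjoint, and let $w_i$ be an exchange polynomial for $(X,B_i)$. Then $f=\Psi(w_1\cdots w_K)$ satisfies
$$f(0)=1,\qquad\deg f\le Km/q,\qquad\operatorname{supp}f\subseteq H(S).$$

*Proof.* A term of the product is indexed by a tuple $(Y_1,\dots,Y_K)$. Let $u^\alpha y^\beta$ be its monomial, so that $\beta_x=|\{i:x\notin Y_i\}|$.

The sets $Y_i\setminus X\subseteq B_i$ are disjoint. Call their union $U$. Since $|Y_i\setminus X|=|X\setminus Y_i|$, we have $|U|=|\beta|\le Km$. Moreover,
$$\alpha\equiv\sum_{i=1}^K\big(\sigma(Y_i)-\sigma(X)\big)=\sigma(U)-\sum_{x\in X}\beta_xa_x\pmod q.$$
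If $\Psi(u^\alpha y^\beta)=t^h$, then $\alpha\equiv0$ and $\beta\equiv0\pmod q$. Hence $\sigma(U)\equiv0$ and $|U|=hq$, so $h\in H(S)$ and $h\le Km/q$.

Finally, $\beta=0$ only when every $Y_i=X$. That term is $u^{Kq\sigma(X)}$, and its image is $1$. ∎

## 3. Exchanging single terms

In this section $R=\mathbb F_p$ and there is a single marker variable $y$.

**Lemma 6.** Let $W\in I^{r(q-1)+1}+J^{aq}$. If $f=\Psi(W)$ is nonzero and $\deg f<p$, then $|\operatorname{supp}f|\ge a+1$.

*Proof.* The ideal $I^{r(q-1)+1}$ lies in the ideal generated by the elements $(u_i-1)^q=u_i^q-1$, which $\Psi$ annihilates. Also $(y-1)^{aq}=(y^q-1)^a$, and $\Psi((y^q-1)^aW')=(t-1)^a\Psi(W')$ for every $W'$. Thus $(t-1)^a$ divides $f=\sum_hf_ht^h$.

Applying $(t\,d/dt)^j$ at $t=1$ gives $\sum_hf_hh^j=0$ for $0\le j<a$. The exponents of $f$ are distinct modulo $p$. If there were at most $a$ of them, the Vandermonde determinant would force $f=0$. ∎

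**Proof of Theorem 2.** Put $\kappa=\lfloor k/2\rfloor+1$, $M=\binom{r+d-1}{r}$ and $K=(k+1)q-1$. Let $S$ have length $(k+1)qM$, which exceeds $KM$. To each index $i$ associate the vector
$$\left(\binom{a_i}{\alpha}\right)_{|\alpha|<d}\in\mathbb F_p^M.$$
It lists the Taylor coefficients of $u^{a_i}$ at $(1,\dots,1)$ of order less than $d$.

Choose $B_1,\dots,B_K$ successively, each indexing a basis among the vectors not yet used. Each has at most $M$ elements, so some index $x$ remains. Its vector lies in the span of every $B_i$. Thus for each $i$ there are coefficients $\mu_z$ with $u^{a_x}-\sum_{z\in B_i}\mu_zu^{a_z}\in I^d$. Consequently
$$w_i=u^{(q-1)a_x}\Big(u^{a_x}-y\sum_{z\in B_i}\mu_zu^{a_z}\Big)$$
is an exchange polynomial for $(\{x\},B_i)$ that lies in $I^d+J$.

In the expansion of $(I^d+J)^K$, each term has at least $\kappa q$ factors $I^d$, or at least $K-\kappa q+1=\lceil k/2\rceil q$ factors $J$. Since $d\kappa q\ge rq>r(q-1)$, we obtain
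$$w_1\cdots w_K\in I^{r(q-1)+1}+J^{\lceil k/2\rceil q}.$$
By Lemma 5, its image under $\Psi$ is nonzero and has degree at most $k<p$. Lemmas 5 and 6 give $|H(S)\cap[0,k]|\ge\lceil k/2\rceil+1$. Now apply Lemma 4. ∎

When $k=1$, this argument gives $1\in H(S)$ directly. So for every prime power $q$,
$$\mathsf s_q(\mathbb Z_q^r)\le2q\binom{2r-1}{r}\le4^rq.\tag{3}$$

## 4. Two $p$-adic lemmas

Lemma 6 needs $\deg f<p$. To handle all primes, we now take $R=\mathbb Z_{(p)}$. Let $v$ be the $p$-adic valuation, with $v(0)=\infty$, and put $\varphi=q-q/p$.

The first lemma is a form of the binomial congruences of Weisman [We] and Wan [Wn].

**Lemma 7.** The coefficient $c$ of $(t-1)^j$ in $\Psi\big((u-1)^\alpha(y-1)^\beta\big)$ satisfies
$$\varphi\,v(c)\ge\max(0,|\alpha|-rq)+|\beta|-mq-jq.$$

*Proof.* Define a linear map $\psi:\mathbb Z[z]\to\mathbb Z[t]$ by $\psi(z^i)=t^{i/q}$ if $q\mid i$, and $\psi(z^i)=0$ otherwise. Write
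$$P_a=\psi\big((z-1)^a\big)=\sum_jc_{a,j}(t-1)^j.$$
We claim that
$$\varphi\,v(c_{a,j})\ge a-(j+1)q.\tag{4}$$

This is trivial for $a<q$. For $a\ge q$, expanding $z^q-1$ in powers of $z-1$ gives
$$P_a=(t-1)P_{a-q}-\sum_{i=1}^{q-1}\binom qiP_{a-q+i}.$$
So (4) follows by induction on $a$, provided that $\varphi\,v\big(\binom qi\big)\ge q-i$ for $0<i<q$.

To check this, recall that $v\big(\binom qi\big)=v(q)-v(i)\ge1$. If this valuation equals $1$, then $i\ge q/p$, so $\varphi\ge q-i$. If it is at least $2$, use $2\varphi\ge q$. This proves (4).

Finally,
$$\Psi\big((u-1)^\alpha(y-1)^\beta\big)=\prod_{i=1}^rc_{\alpha_i,0}\cdot\prod_{x\in X}P_{\beta_x}.$$
The first product is an integer, and by (4) its valuation is at least $(|\alpha|-rq)/\varphi$. Again by (4), the coefficient of $(t-1)^j$ in the second product has valuation at least $(|\beta|-mq-jq)/\varphi$. ∎

The second lemma replaces the Vandermonde argument. It is in the spirit of Ward's bound for divisible codes [Wd].

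**Lemma 8.** Let $f=\sum_jc_j(t-1)^j\in\mathbb Z_{(p)}[t]$ satisfy $f(0)=1$, $\deg f\le k$, and
$$v(c_j)\ge\frac p{p-1}\Big(\frac{7k}8-j\Big)\quad\text{for all }j.$$
Then $|\operatorname{supp}f|\ge k/2+1$.

*Proof.* Write $f=\sum_hf_ht^h$ and $E=\operatorname{supp}f\setminus\{0\}$. Suppose that $|E|<k/2$. Expand in falling factorials:
$$\Phi(h):=\prod_{e\in E}(e-h)=\sum_{j\le|E|}b_j\,h(h-1)\cdots(h-j+1),\qquad b_j\in\mathbb Z.$$
Then
$$\prod_{e\in E}e=\sum_hf_h\Phi(h)=\sum_{j\le|E|}b_jf^{(j)}(1)=\sum_{j\le|E|}b_j\,j!\,c_j.$$
The left side divides $k!$. We get a contradiction by showing that $v(j!\,c_j)>v(k!)$ for every $j<k/2$.

If $p\ge3$, then
$$v(c_j)>\frac3{p-1}\cdot\frac{3k}8>\frac k{p-1}>v(k!).$$
If $p=2$, then $v(j!)\ge(j-1)/2$ and $v(k!)\le k-1$, so
$$v(j!\,c_j)\ge\frac{7k}4-\frac{3j}2-\frac12>k-\frac12>v(k!).\qquad∎$$

## 5. Interpolation on the sumset

We now construct many exchange polynomials that share the same $X$ and vanish to high order.

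**Lemma 9.** Let $1\le\ell<m$ and $L\ge2$ be integers with $L^{m-\ell}\ge4^r$. Suppose $N\ge m+2KLm$. Then there are pairwise disjoint sets $X,B_1,\dots,B_K\subseteq[N]$ with $|X|=m$, such that each $(X,B_i)$ has an exchange polynomial over $\mathbb Z_{(p)}$ lying in $I^r+J^\ell$.

*Proof.* Put $z=(L+1)m$, and consider any $Z\subseteq[N]$ of size $z$. To each $m$-subset $Y\subseteq Z$ associate the integer vector
$$V_Z(Y)=\left(\binom{\sigma(Y)}\alpha\,\mathbf 1[T\cap Y=\varnothing]\right)_{|\alpha|<r,\ T\subseteq Z,\ |T|<\ell}.$$

For $i<m$ we have $\binom z{i+1}\big/\binom zi=(z-i)/(i+1)\ge L$. Hence the number $D$ of coordinates satisfies
$$D=\binom{2r-1}r\sum_{i<\ell}\binom zi\le\frac{4^r}2\binom zm\sum_{j>m-\ell}L^{-j}\le\frac{4^r}{2L^{m-\ell}}\binom zm\le\frac12\binom zm.$$

The $\mathbb Z_{(p)}$-module $\Lambda$ generated by the vectors $V_Z(Y)$ is free of rank at most $D$. Choose some of these vectors whose images form a basis of $\Lambda/p\Lambda$. By Nakayama's lemma they generate $\Lambda$. Fix such a choice for every $Z$, and call an $m$-set $X\subseteq Z$ *redundant in $Z$* if it was not chosen. At least half of the $m$-subsets of $Z$ are redundant.

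If $X$ is redundant in $Z$, there is a relation
$$\sum_Y\lambda_YV_Z(Y)=0,\qquad\lambda_Y\in\mathbb Z_{(p)},\quad\lambda_X=1.$$
Use these coefficients in (2), with $B=Z\setminus X$. The sum in (2) is multilinear in $y$. For $T\subseteq X$, its Taylor coefficient at $(u-1)^\alpha\prod_{x\in T}(y_x-1)$ equals
$$\sum_Y\lambda_Y\binom{\sigma(Y)}\alpha\mathbf 1[T\cap Y=\varnothing].$$
This vanishes when $|\alpha|<r$ and $|T|<\ell$. Therefore the exchange polynomial lies in $I^r+J^\ell$.

Now choose disjoint sets $X,B_1,\dots,B_{2K}\subseteq[N]$ uniformly at random, with $|X|=m$ and $|B_i|=Lm$. Conditional on $X\cup B_i$, the set $X$ is a uniform $m$-subset of it. So $X$ is redundant in $X\cup B_i$ with probability at least $1/2$. For some outcome this holds for at least $K$ values of $i$, and we keep $K$ of those blocks. ∎

**Proposition 10.** If $2^{15}\le k\le2r$, then $\mathsf s_{kq}(\mathbb Z_q^r)\le12\,kq\cdot2^{4096r/k}$.

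*Proof.* Set
$$b=\lfloor k/1024\rfloor,\quad m=32b,\quad\ell=31b,\quad K=32q,\quad L=\lceil4^{r/b}\rceil.$$
Then $b\ge32$, $\ell\le r$, $L^{m-\ell}\ge4^r$, and $2\le L\le2\cdot2^{4096r/k}$.

Let $S$ have length $N=3kqL$. Since $m+2KLm\le2080\,bqL\le N$, Lemma 9 supplies exchange polynomials $w_1,\dots,w_K\in I^r+J^\ell$ on disjoint blocks. Put
$$f=\Psi(w_1\cdots w_K)=\sum_jc_j(t-1)^j.$$
By Lemma 5, $f(0)=1$, $\operatorname{supp}f\subseteq H(S)$, and $\deg f\le32m=1024b\le k$.

The product $w_1\cdots w_K$ lies in $\sum_{i=0}^KI^{ri}J^{\ell(K-i)}$. It is therefore a $\mathbb Z_{(p)}$-linear combination of terms $(u-1)^\alpha(y-1)^\beta$, each with $|\alpha|\ge ri$ and $|\beta|\ge\ell(K-i)$ for some $i$. Because $r\ge\ell$, every such term satisfies
$$\max(0,|\alpha|-rq)+|\beta|\ge\ell\max(0,i-q)+\ell(K-i)\ge\ell(K-q)=31\ell q.$$
Lemma 7 now gives
$$v(c_j)\ge\frac q\varphi(31\ell-m-j)=\frac p{p-1}(929b-j).$$

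Since $b\ge32$, we have $929b\ge896(b+1)>7k/8$. Lemma 8 yields $|H(S)\cap[0,k]|\ge k/2+1$. By Lemma 4, $\mathsf s_{kq}(\mathbb Z_q^r)\le6kqL$, which proves the claim. ∎

## 6. Proof of Theorem 1

### Upper bound for prime powers

Abbreviate $\mathsf s_{kq}=\mathsf s_{kq}(\mathbb Z_q^r)$. We first show that, for an absolute constant $C_1$,
$$\mathsf s_{kq}\le kq\,e^{C_1r/k}\qquad(1\le k\le2r).\tag{5}$$
For $k\ge2^{15}$ this follows from Proposition 10, since $12\le12^{2r/k}$. For $k<2^{15}$, use (3) to extract $k$ disjoint zero-sum subsequences of length $q$. This gives
$$\mathsf s_{kq}\le(k-1)q+4^rq\le kq\,4^r\le kq\,4^{2^{15}r/k}.$$

If $k>2r$, write $k$ as a sum of integers in $[r,2r]$. By (5), any $2e^{C_1}rq$ or more terms contain a zero-sum subsequence of each height in $[r,2r]$. Extracting these one after another gives
$$\mathsf s_{kq}\le kq+2e^{C_1}rq.$$
Thus $\mathsf s_{kq}\le kq\,e^{C_2r/k}$ for all $k$, with $C_2$ absolute.

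### Upper bound for other moduli

We use the standard inequality
$$\mathsf s_{kqn'}(\mathbb Z_{qn'}^r)\le n'\big(\mathsf s_{kq}(\mathbb Z_q^r)-1\big)+\mathsf s_{n'}(\mathbb Z_{n'}^r).\tag{6}$$
To prove it, lift the terms to integer vectors and extract $\mathsf s_{kq}(\mathbb Z_q^r)$ disjoint blocks of length $n'$ whose sums are divisible by $n'$. Divide these sums by $n'$, and select $kq$ of the quotients with sum zero modulo $q$.

By (3), $\mathsf s_q(\mathbb Z_q^r)\le2\cdot4^r(q-1)$. Induction using (6) with $k=1$ gives
$$\mathsf s_{n'}(\mathbb Z_{n'}^r)\le2\cdot4^r(n'-1)+1\qquad\text{for all }n'\ge1.$$
If $n=qn'$ with $q\ge4^r$, then (6) yields
$$\mathsf s_{kn}(\mathbb Z_n^r)\le kn\,e^{C_2r/k}+2n\le kn\,e^{(C_2+2)r/k}.$$

### Lower bound

We use the construction of [BGH], with estimates that are uniform in $n\ge2$. Choose $N=\mathsf s_{kn}(\mathbb Z_n^r)$ random vectors in $\{0,1\}^r$, with all entries independently equal to $1$ with probability $1/(100k)$.

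For a fixed set of $kn$ terms, a given coordinate sum is divisible by $n$ only if it is zero or at least $n$. The probability of this is at most
$$e^{-n/100}+\binom{kn}n(100k)^{-n}\le e^{-n/100}+(e/100)^n\le e^{-n/200}.$$
The last inequality holds at $n=2$, and the ratio of its left side to its right side decreases with $n$.

By the choice of $N$, there is always a zero-sum subsequence of length $kn$. The union bound therefore gives
$$1\le\binom N{kn}e^{-nr/200}\le\Big(\frac{eN}{kn}\Big)^{kn}e^{-nr/200}.$$
With $\rho=r/k$, this says $N\ge kn\,e^{\rho/200-1}$, which is at least $kn\,e^{\rho/400}$ when $\rho\ge400$. When $\rho\le400$, (1) gives
$$N\ge kn(1+\rho/2)\ge kn\,e^{\rho/400}.\qquad∎$$

## 7. Proof of Theorem 3

We return to $R=\mathbb F_p$ and one marker variable. First we claim that, for any sequence $S$ and any integer $j\ge0$,
$$|S|=jq+r(q-1)\ \text{ and }\ j+r\le p\quad\Longrightarrow\quad|H(S)|\ge j+1.\tag{7}$$
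Indeed, $W=\prod_i(1-yu^{a_i})$ lies in $(I+J)^{|S|}\subseteq I^{r(q-1)+1}+J^{jq}$. The polynomial $\Psi(W)$ has constant term $1$, degree at most $j+r-1$, and support contained in $H(S)$. So Lemma 6 applies.

Put $k_0=r(r+1)/2$, so that $p\ge k_0+2r$. By (1), it suffices to show that $k\in H(S)$ whenever $k\ge k_0$ and $|S|=kq+r(q-1)$.

By (7) with $j=1$, any $q+r(q-1)$ terms contain a zero-sum subsequence with height in $[1,r]$. Removing such subsequences, and decreasing $k$ accordingly, reduces the problem to $k_0\le k<k_0+r$.

Suppose $k\notin H(S)$. Choose a maximal collection of disjoint zero-sum subsequences whose heights are distinct and lie in $[1,r-1]$. Let $E$ consist of these heights together with $0$. Let $S'$ be the rest of $S$, and put
$$k'=k-\sum_{h\in E}h\ge k_0-\frac{r(r-1)}2=r.$$
By (7), $|H(S')|\ge k'+1$. Hence $\max H(S')=k'+\delta$ for some $0\le\delta\le r-1$. Consider any $h\in\{0,\dots,\delta\}$.

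- If $h\notin E$, then $h\notin H(S')$, by maximality.
- If $h\in E$, then $k'+h\notin H(S')$. Otherwise, adding back all the chosen subsequences whose height differs from $h$ would give height $k$ in $S$.

Since $k'>\delta$, these are $\delta+1$ distinct integers in $[0,k'+\delta]$ that are missing from $H(S')$. Thus $|H(S')|\le k'$, a contradiction. ∎
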